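\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[linktocpage,unicode]{hyperref}

\title[Total positivity of the $q$-semicircular cumulants]
  {Total positivity of the $q$-semicircular cumulants, \\
   Hankel minors, and Lagrangian subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\begin{abstract}
Josuat-Vergès proved that the classical cumulant of order $2n$ of the $q$-semicircular law
is $(q-1)^{n-1}$ times a polynomial $\tilde k_{2n}(q)$ with nonnegative coefficients.
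We show that this is the first case of a total positivity property: every minor of the Hankel
matrix of the sequence $\tilde k_{2n}(q)/(2n-1)!$ has nonnegative coefficients.
The proof writes these polynomials in terms of the powers of a matrix, whose minors are then
identified with Duistermaat-Heckman functions of effective cycles in a Lagrangian Grassmannian.
We also find the exact set of real $q$ for which the sequence is a Stieltjes moment sequence,
namely $q\geq-1$. The part $-1\leq q<1$ follows from a recent Lee-Yang theorem of Basu and Midha.
As a consequence, the crossing polynomials of matchings are the moments of an infinitely
divisible law if and only if $q\geq1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $m_n(q)$ be the generating polynomial of the perfect matchings of $\{1,\dots,n\}$, where the
exponent of $q$ is the number of crossings. Equivalently, with $[i]_q=1+q+\dots+q^{i-1}$,
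\[
  \sum_{n\geq 0} m_n(q) z^n =
  \cfrac{1}{1-\cfrac{[1]_q z^2}{1-\cfrac{[2]_q z^2}{1-\ddots}}}.
\]
For $-1\leq q\leq 1$ these are the moments of the $q$-semicircular (or $q$-Gaussian) law.
Denote by $k_n(q)$ the associated classical cumulants. The main theorem of Josuat-Vergès \cite{jv}
states that
\[
  \tilde k_{2n}(q)=\frac{k_{2n}(q)}{(q-1)^{n-1}}
\]
is the sum of $T_{G(\sigma)}(1,q)$ over the connected matchings $\sigma$ on $2n$ points, where
$T_{G(\sigma)}$ is the Tutte polynomial of the crossing graph, and hence that it has nonnegative
coefficients.

Our aim is to prove a much stronger positivity property. Let
\[
  a_n(q)=\frac{\tilde k_{2n+2}(q)}{(2n+1)!}\qquad(n\geq0),
\]
so that $a_0=1$, $a_1=\frac16$, $a_2=\frac{q+5}{120}$ and $a_3=\frac{q^3+7q^2+28q+56}{5040}$.
One finds for instance
\[
  \begin{vmatrix} a_0&a_1\\ a_1&a_2\end{vmatrix}=\frac{3q+5}{360},\qquad
  \begin{vmatrix} a_1&a_2\\ a_2&a_3\end{vmatrix}=\frac{10q^3+49q^2+70q+35}{302400}.
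\]
We show in Theorem~\ref{main} that {\it every minor of the infinite matrix
$(a_{i+j}(q))_{i,j\geq0}$ is a polynomial with nonnegative coefficients}. In the terminology of
\cite{psz,sokal}, the sequence is coefficientwise Hankel-totally positive. The minors of size one
give back the positivity obtained in \cite{jv}, which is not used in the proof.

Let us describe what was known. The integers $\tilde k_{2n}(0)$ were introduced by Lassalle
\cite{lassalle}, and are related to sums of powers of the zeros of a Bessel function \cite{amv}.
Arizmendi, Hasebe, Lehner and Vargas \cite{ahlv} extended the formulas with Tutte polynomials to
relations between the various cumulants of an arbitrary law. The closest result to ours is due to
Basu and Midha \cite{bm}. Proving a conjecture of Okuyama \cite{okuyama}, they show that for each
real $q\in[-1,1)$ there are real numbers $t_j(q)>0$ such that
\begin{equation}\label{leeyang}
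  \sum_{n\geq0}m_n(q)\frac{z^n}{n!}=\prod_{j\geq1}\Big(1+\frac{z^2}{t_j(q)^2}\Big).
\end{equation}
This gives $(1-q)^na_n(q)=2\sum_j t_j(q)^{-2n-2}$, so the Hankel minors take nonnegative
{\it values} on $[-1,1]$. It does not give the signs of their {\it coefficients}, nor their values
for $q>1$, where the series in \eqref{leeyang} diverges. In the other direction,
Theorem~\ref{main} implies that the zeros of this series are imaginary for $0\leq q<1$
(Remark~\ref{remly}).

The proof has two parts. In Section~\ref{sec:matrix} we reduce the problem to the total positivity
of an explicit matrix. This matrix is a product of two simpler ones, but the factors involve
$q^{1/2}$, and the half-integer powers disappear from its minors only after cancellations. We get
around this in Sections~\ref{sec:dh} and~\ref{sec:cycles}, by attaching to each minor an effective
algebraic cycle on which only integer powers of $q$ can occur. Section~\ref{sec:real} deals with
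real values of $q$, and includes the application to infinite divisibility.

\section{Preliminaries}

The cumulants are defined by the identity of formal power series
\[
  \sum_{n\geq1}k_n(q)\frac{z^n}{n!}=\log\bigg(\sum_{n\geq0}m_n(q)\frac{z^n}{n!}\bigg),
\]
and vanish for odd $n$. It is convenient to rescale the variable and to work with
\[
  f=\sum_{n\geq0}f_n\,x^{2n},\qquad f_n=\frac{(q-1)^n\,m_{2n}(q)}{(2n)!}.
\]
Then we have
\begin{equation}\label{logf}
  \log f=\sum_{n\geq1}(q-1)^{2n-1}a_{n-1}(q)\frac{x^{2n}}{2n}.
\end{equation}
All that we need about the moments is the Touchard-Riordan formula \cite{riordan,touchard}, which
in this notation reads
\begin{equation}\label{tr}
  f_n=\sum_{j=0}^n\frac{(-1)^{n-j}(2j+1)}{(n-j)!\,(n+j+1)!}\,q^{\binom{j+1}2}.
\end{equation}
Since $n(n+1)-j(j+1)=(n-j)(n+j+1)$, it implies
\begin{equation}\label{pde}
  2q\frac{\mathrm{d}f_n}{\mathrm{d}q}=n(n+1)f_n+f_{n-1}\qquad(f_{-1}=0).
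\end{equation}
This differential equation is also the starting point of \cite{bm}.

Until the end of Section~\ref{sec:cycles} we put
\[
  q=e^{2t},
\]
where $t$ is a formal variable, and a prime denotes the derivative in $t$. Thus $\QQ[q,q^{-1}]$ is
a subring of $\QQ[[t]]$. Let $\mathcal{R}\subset\QQ[q,q^{-1}]$ be the set of Laurent polynomials
with nonnegative coefficients. A matrix is called {\it totally positive} if all its minors belong
to $\mathcal{R}$. By the Cauchy-Binet formula, a product of two totally positive matrices is
totally positive, provided that each row of the left factor has finitely many nonzero entries.
We write $[n]=\{1,\dots,n\}$, and $[x^k]g$ for the coefficient of $x^k$ in $g$.

\section{\texorpdfstring{A matrix formula for $a_n(q)$}{A matrix formula for an(q)}}
\label{sec:matrix}

Consider the following operators on $\QQ[x,x^{-1}][[t]]$, where a power of $x$ acts by
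multiplication:
\[
  N=\frac x2\frac{\partial}{\partial x},\qquad H=N^2+x^2,\qquad
  C=\sum_{j\geq0}\frac{t^{2j}H^j}{(2j)!},\qquad S=\sum_{j\geq0}\frac{t^{2j+1}H^j}{(2j+1)!}.
\]
We have $C'=HS$ and $S'=C$. As $f=1$ at $t=0$, Equation~\eqref{pde} says that
\begin{equation}\label{heat}
  e^{tH}(x)=e^{t/4}xf.
\end{equation}

\begin{lem}\label{conj}
We have the identities of operators
\begin{align*}
  x^{-2}e^{tH}&=e^{tH}x^{-1}(C+NS)(C+SN)x^{-1},\\
  x^{-1}Nx^{-1}e^{tH}&=e^{tH}x^{-1}(C+NS)(SH+CN)x^{-1}.
\end{align*}
\end{lem}

\begin{proof}
From $Nx^{-1}=x^{-1}(N-\frac12)$ and $[N,H]=x^2$, we obtain the commutators
\begin{align*}
  [x^{-1},H]&=x^{-1}N-\tfrac14x^{-1}, & [x^{-1}N,H]&=x^{-1}H-\tfrac14x^{-1}N,\\
  [x^{-1},H]&=Nx^{-1}+\tfrac14x^{-1}, & [Nx^{-1},H]&=Hx^{-1}+\tfrac14Nx^{-1}.
\end{align*}
Let $X_0$, $X_1$, $X_2$ be the images of $x^{-1}$, $x^{-1}N$, $Nx^{-1}$ under
$A\mapsto e^{-tH}Ae^{tH}$. The two lines become two linear differential systems:
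\begin{align*}
  X_0'&=X_1-\tfrac14X_0, & X_1'&=X_0H-\tfrac14X_1,\\
  X_0'&=X_2+\tfrac14X_0, & X_2'&=HX_0+\tfrac14X_2.
\end{align*}
The first one gives $X_0=e^{-t/4}x^{-1}(C+NS)$. The second one gives
$X_0=e^{t/4}(C+SN)x^{-1}$ and $X_2=e^{t/4}(SH+CN)x^{-1}$. It remains to compute $X_0X_0$ and
$X_0X_2$, using the first expression for the left factor.
\end{proof}

\begin{defn}
For $k\geq1$, define linear forms on $x^2\QQ[x^2][[t]]$ and elements of this space by
\begin{align*}
  \alpha_{2k-1}(g)&=[x^{2k}](C+NS)g, & \beta_{2k-1}&=S(x^{2k}),\\
  \alpha_{2k}(g)&=[x^{2k}]Sg, & \beta_{2k}&=(C+SN)(x^{2k}).
\end{align*}
For $i,j\geq1$, let $W_{ij}=\alpha_i(\beta_j)$ and $\widetilde W_{ij}=W_{ij}/(q-1)^{i-j+1}$.
Let also $w_{2k-1}=k$ and $w_{2k}=-k$.
\end{defn}

Using $C'=HS$, $S'=C$ and $H=N^2+x^2$, we get
\begin{equation}\label{ab}
  \alpha_i'=w_i\alpha_i+\alpha_{i-1},\qquad \beta_j'=-w_j\beta_j+\beta_{j+1},
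\end{equation}
where $\alpha_0=0$. Hence $W_{ij}'=(w_i-w_j)W_{ij}+W_{i-1,j}+W_{i,j+1}$. At $t=0$, the entry
$W_{ij}$ is $1$ if $(i,j)=(2k-1,2k)$ for some $k$, and $0$ otherwise. By taking successive
derivatives at $t=0$, we see that $W_{ij}=0$ when $j>i+1$, and that
$\widetilde W_{ij}\in\QQ[[t]]$ in all cases.

Define a matrix $P=(P_{nk})_{n,k\geq0}$ and a column vector $b=(b_n)_{n\geq0}$ by
\[
  P_{n0}=0,\qquad P_{nk}=\widetilde W_{2n+1,2k}\quad(k\geq1),\qquad b_n=\widetilde W_{2n+1,1}.
\]
Note that $P_{nk}=0$ when $k>n+1$. Let $\delta$ be the row vector $(1,0,0,\dots)$.

\begin{lem}\label{formula}
For any $j\geq0$, we have $a_j(q)=2\,\delta P^jb$.
\end{lem}

\begin{proof}
Let $\phi_k=e^{tH}(x^{2k+1})$. We apply the first identity of Lemma~\ref{conj} to $x^{2k+1}$ with
$k\geq1$, and the second one to $x$. Since $(SH+CN)(1)=S(x^2)=\beta_1$, this gives
\[
  x^{-2}\phi_k=\sum_{n\geq0}W_{2n+1,2k}\,\phi_n,\qquad
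  x^{-1}N(x^{-1}\phi_0)=\sum_{n\geq0}W_{2n+1,1}\,\phi_n.
\]
Put $y=(q-1)^2x^2$, and let $\psi$ be the row vector with entries
$\psi_k=(q-1)^{2k}\phi_k/\phi_0$. The first equation, together with $\psi_0=1$, means that
$\psi=\delta+y\psi P$. So $\psi=\sum_jy^j\delta P^j$, all sums being convergent in the $t$-adic
sense. We divide the second equation by $\phi_0$. By \eqref{heat} and \eqref{logf}, the left-hand
side becomes
\[
  x^{-2}N(\log f)=\frac{q-1}2\sum_{j\geq0}a_j(q)y^j,
\]
and the right-hand side becomes $(q-1)\psi b$. The result follows by comparing the coefficients of
$x^{2j}$.
\end{proof}

For example, we have $b=(\frac12,\frac1{12q},\frac1{240q^2},\dots)$, $P_{01}=q$, $P_{11}=\frac14$
and $P_{12}=q^2$, so that $a_2=2q\big(\frac1{48q}+\frac1{240}\big)=\frac{q+5}{120}$.

The next statement is the heart of the matter. Its proof occupies Sections~\ref{sec:dh}
and~\ref{sec:cycles}.

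\begin{prop}\label{key}
The matrix $\widetilde W$ is totally positive.
\end{prop}

From it we deduce our main result, by a variant of the argument with production matrices in
\cite[Section~9]{psz}.

\begin{thm}\label{main}
For any integers $0\leq i_1<\dots<i_r$ and $0\leq j_1<\dots<j_r$, the determinant
\[
  \det\bigg(\frac{\tilde k_{2i_u+2j_v+2}(q)}{(2i_u+2j_v+1)!}\bigg)_{1\leq u,v\leq r}
\]
is a polynomial in $q$ with nonnegative coefficients.
\end{thm}

\begin{proof}
Let $O$ be the matrix with rows $\delta,\delta P,\delta P^2,\dots$, which is lower triangular, and
let $Q$ be the matrix with columns $b,Pb,P^2b,\dots$. By Lemma~\ref{formula}, we have
$(a_{i+j})_{i,j\geq0}=2OQ$. Let $P^\circ$ be $P$ without its zero column $k=0$. Then
$(b\mid P^\circ)$ is the submatrix of $\widetilde W$ with rows $1,3,5,\dots$ and columns
$1,2,4,6,\dots$. So it is totally positive, and so is $P$.

Suppose that the first $s$ rows of $O$ form a totally positive matrix. Multiplying it by $P$ and
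adding the row $\delta$ on top both preserve total positivity, and produce the first $s+1$ rows.
By induction, $O$ is totally positive. Next, if $Q^\circ$ is $Q$ without its top row, we have
\[
  Q=(b\mid P^\circ)\begin{pmatrix}1&0\\0&Q^\circ\end{pmatrix}.
\]
The first $s+1$ columns of the right-hand side only involve the first $s$ columns of $Q$, so $Q$ is
totally positive by induction as well.

Thus the minors of $(a_{i+j})$ lie in $\mathcal{R}$. They are polynomials because, by its
definition, $a_n(q)$ has no pole at $q=0$.
\end{proof}

The minor $a_{i-2}a_j-a_{i-1}a_{j-1}$ gives a quantitative log-convexity property of the
polynomials $\tilde k_{2n}(q)$ themselves.

\begin{cor}\label{logconv}
For $2\leq i\leq j$, the polynomial
\[
  \tilde k_{2i-2}(q)\,\tilde k_{2j+2}(q)
  -\frac{j(2j+1)}{(i-1)(2i-1)}\,\tilde k_{2i}(q)\,\tilde k_{2j}(q)
\]
has nonnegative coefficients.
\end{cor}

\begin{rem}
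The denominator $(2n+1)!$ in $a_n(q)$ cannot be replaced with $(2n)!$. Indeed the sequence would
begin with $1,\frac12,\frac{q+5}{24}$, and have the Hankel minor $\frac{q-1}{24}$.
\end{rem}

\section{The Duistermaat-Heckman function of a cycle}
\label{sec:dh}

Let $\TT=\CC^*$ act linearly on a complex projective space $\PP$, whose homogeneous coordinates are
chosen to be weight vectors. The nonzero coordinates of a fixed point all have the same weight,
which we call the {\it weight} of this point.

We use the equivariant Chow groups $A^\TT_*$ of \cite{eg}, to which the operations of \cite{fulton}
extend. The equivariant Chow ring of a point is $\mathbb{Z}[\hbar]$. Let $\xi$ be the equivariant
first Chern class of $\mathcal{O}(1)$. With the appropriate sign for $\hbar$, if $Z\subset\PP$ is
an invariant closed irreducible subvariety and $p$ is a coordinate of weight $w$ that does not
vanish identically on $Z$, then
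\begin{equation}\label{divisor}
  (\xi-w\hbar)\cap[Z]=[\operatorname{div}(p|_Z)].
\end{equation}

\begin{defn}
The {\it Duistermaat-Heckman function} of $\gamma\in A^\TT_d(\PP)$ is
\[
  D(\gamma)=\sum_{j\geq0}\frac{t^j}{j!}\Big(\int_\PP\xi^j\cap\gamma\Big)\Big|_{\hbar=1}
  \in\QQ[[t]].
\]
\end{defn}

The integral lies in $\mathbb{Z}\hbar^{j-d}$, and is $0$ for $j<d$. So $D(\gamma)$ vanishes at
$t=0$ when $d>0$. For any integer $w$ we clearly have
\begin{equation}\label{Dprime}
  D(\gamma)'-wD(\gamma)=D\big((\xi-w\hbar)\cap\gamma\big).
\end{equation}
In particular, the function of a fixed point of weight $w$ is $e^{wt}$.

\begin{prop}\label{dhpos}
Let $Z\subset\PP$ be an invariant closed irreducible subvariety of dimension $d$. Suppose that $Z$
has finitely many fixed points, and that their weights are even. Then
$D([Z])\in(q-1)^d\,\mathcal{R}$.
\end{prop}

\begin{proof}
Let $w$ be the largest weight of a coordinate that does not vanish identically on $Z$. On the open
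subset of $Z$ where some coordinate of weight $w$ is nonzero, consider the map that replaces all
coordinates of other weights with $0$. It sends a point to a limit point of its orbit, which is a
fixed point of $Z$ of weight $w$. So $w=2\ell$ is even. Moreover this map is constant, since its
domain is irreducible and its image is finite. Hence all coordinates of weight $2\ell$ are, on $Z$,
multiples of one of them, say $p$.

We prove the result by induction on $d$, together with the fact that $D([Z])$ has degree at most
$\ell$ in $q$. If $d=0$, then $D([Z])=q^\ell$. Let $d>0$. On each component of
$\operatorname{div}(p|_Z)$, all coordinates of weight $\geq2\ell$ vanish. By \eqref{divisor},
\eqref{Dprime} and the induction hypothesis, $(q\frac{\mathrm{d}}{\mathrm{d}q}-\ell)D([Z])$ is
therefore a nonnegative rational combination of terms $(q-1)^{d-1}q^j$ with $j+d\leq\ell$. For one
such term, the solution of the differential equation that vanishes at $q=1$ is
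\[
  q^\ell\int_1^q(z-1)^{d-1}z^{j-\ell-1}\,\mathrm{d}z
  =(q-1)^dq^{\ell-d}\int_0^1s^{d-1}\big(1-s+sq^{-1}\big)^{\ell-j-d}\,\mathrm{d}s,
\]
where we have substituted $z^{-1}=1-s+sq^{-1}$. Since $\ell-j-d\geq0$, this belongs to
$(q-1)^d\mathcal{R}$ and has degree $\ell$.
\end{proof}

\begin{rem}
The idea of cutting repeatedly by the coordinate of extreme weight is taken from Knutson
\cite{knutson}, who writes in this way a Duistermaat-Heckman measure as a positive sum of
projections of simplices. The integral above is a form of knot insertion for B-splines.
\end{rem}

\section{Minors and cycles of Lagrangian subspaces}
\label{sec:cycles}

We now prove Proposition~\ref{key}. Fix integers $1\leq r\leq n$. For subsets $I,J\subset[2n]$ of
the same cardinality, put
\[
  w(I,J)=\sum_{i\in I}w_i-\sum_{j\in J}w_j,\qquad h(I,J)=\sum_{i\in I}i-\sum_{j\in J}j,
\]
and let $W_{IJ}$ be the corresponding minor of $W$. Since $n$ is arbitrary, it suffices to show that
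\begin{equation}\label{goal}
  W_{IJ}\in(q-1)^{h(I,J)+r}\,\mathcal{R}\qquad\text{whenever }\#I=\#J=r.
\end{equation}

We begin with a characterization of these minors. Write $(I',J')\lessdot(I,J)$ if $(I',J')$ is
obtained either by replacing some $i\in I$ with $i-1\in[2n]\setminus I$, or by replacing some
$j\in J$ with $j+1\in[2n]\setminus J$. For $K\subset[n]$, let $I_K=\{2k-1:k\in K\}$ and
$J_K=\{2k:k\in K\}$.

\begin{lem}\label{rigid}
Let $\Phi_{IJ}\in\QQ[q,q^{-1}]$ be given for all $r$-element subsets $I,J\subset[2n]$. Suppose that
\begin{equation}\label{system}
  \Phi_{IJ}'=w(I,J)\,\Phi_{IJ}+\sum_{(I',J')\lessdot(I,J)}\Phi_{I'J'},
\end{equation}
and that $\Phi_{IJ}$ vanishes at $t=0$ unless $(I,J)=(I_K,J_K)$ for some $K$. Then the value $\mu$
of $\Phi_{I_KJ_K}$ at $t=0$ does not depend on $K$, and $\Phi_{IJ}=\mu W_{IJ}$ for all $I,J$.
\end{lem}

\begin{proof}
For $K\subset[n]$ with $\#K=r$, let
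\[
  \alpha_{IK}=\det\big(\alpha_i(x^{2k})\big)_{i\in I,k\in K},\qquad
  \beta_{KJ}=\det\big([x^{2k}]\beta_j\big)_{k\in K,j\in J}.
\]
The operators $N$, $C$, $S$ never lower the exponent of $x$. So $\alpha_i(x^{2k})=0$ if $i\leq2n$
and $k>n$, and the Cauchy-Binet formula gives $W_{IJ}=\sum_K\alpha_{IK}\beta_{KJ}$. For the same
reason $[x^{2k}]\beta_{2n+1}=0$ if $k\leq n$. It then follows from \eqref{ab} that, for each $K$,
the family $(\alpha_{IK}\beta_{KJ})_{I,J}$ is a solution of \eqref{system}. Its value at $t=0$ is
$1$ for $(I,J)=(I_K,J_K)$, and $0$ otherwise. Hence
\[
  \Phi_{IJ}=\sum_K\mu_K\,\alpha_{IK}\beta_{KJ},
\]
where $\mu_K$ is the value of $\Phi_{I_KJ_K}$ at $t=0$.

It remains to see that $\mu_K=\mu_L$ when $L$ is obtained from $K$ by replacing some $k\in K$ with
$k+1\notin K$, since such moves connect all the $r$-element subsets of $[n]$. In the basis
$(x^{2j})_{j\geq1}$, the matrices of $C+NS$ and $C+SN$ are lower triangular with diagonal entries
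$e^{jt}$. So only $K$ and $L$ contribute to $\Phi_{I_LJ_K}$, and if $\sigma$ is the sum of the
elements of $K\cap L$ we have
\[
  \Phi_{I_LJ_K}=e^{2\sigma t}\big(\mu_Ke^{kt}A+\mu_Le^{(k+1)t}B\big),
\]
where $A=[x^{2k+2}](C+NS)(x^{2k})$ and $B=[x^{2k+2}](C+SN)(x^{2k})$. From
$[x^{2k+2}]H^j(x^{2k})=\frac{(k+1)^{2j}-k^{2j}}{2k+1}$, we get
\begin{align*}
  (2k+1)A&=e^{(k+1)t}-\cosh(kt)-\tfrac{k+1}k\sinh(kt),\\
  (2k+1)B&=\cosh((k+1)t)+\tfrac k{k+1}\sinh((k+1)t)-e^{kt}.
\end{align*}
The coefficient of $e^{(2\sigma+2k+1)t}$ in $\Phi_{I_LJ_K}$ is thus $(\mu_K-\mu_L)/(2k+1)$. It must
be $0$, because $\Phi_{I_LJ_K}$ is a Laurent polynomial in $e^{2t}$.
\end{proof}

We will construct cycles whose Duistermaat-Heckman functions satisfy the hypotheses of this lemma.
Let $V=\CC^{2n}$, with basis $e_1,\dots,e_{2n}$ and flag $F_i=\langle e_1,\dots,e_i\rangle$. Let
$\omega=\sum_ke_{2k-1}^*\wedge e_{2k}^*$ be the standard symplectic form. The torus $\TT$ acts
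diagonally on $V$, in such a way that the coordinate $e_i^*$ has weight $w_i$. This action preserves
$\omega$. On $V\oplus V$ we consider the nilpotent operator and the symplectic form
\[
  \nu(u,v)=(0,u),\qquad \Omega\big((u,v),(\bar u,\bar v)\big)=\omega(u,\bar v)+\omega(v,\bar u).
\]
Let $\PP$ be the projective space of the Plücker embedding of $\Gr(2n,V\oplus V)$. Its coordinates
$p_{IJ}$ are indexed by the pairs of subsets of $[2n]$ of the same (arbitrary) cardinality, where
$p_{IJ}$ is the only coordinate that does not vanish at
\[
  \Lambda_{IJ}=\langle e_i:i\in I\rangle\oplus\langle e_j:j\notin J\rangle.
\]
As $w_1+\dots+w_{2n}=0$, the weight of $p_{IJ}$ is $w(I,J)$. We call $h(I,J)$ its {\it height}.

\begin{defn}
For $s\geq0$, let $Y_s\subset\PP$ be the set of Lagrangian subspaces $\Lambda\subset V\oplus V$
such that $\nu\Lambda\subset\Lambda$ and $\dim\nu\Lambda\leq s$. For $h\in\mathbb{Z}$, let
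$Y_s^h\subset Y_s$ be the subset where all coordinates of height $>h$ vanish. These sets are closed
and $\TT$-invariant.
\end{defn}

\begin{lem}\label{fixed}
The set $Y_s$ has finitely many fixed points, and their weights are even. Each of them is some
$\Lambda_{IJ}$ with $h(I,J)\geq-s$, and in the case of equality $(I,J)=(I_K,J_K)$ with $\#K=s$.
\end{lem}

\begin{proof}
The $w_i$ are distinct, so a fixed subspace $\Lambda$ is the direct sum of its intersections with
the planes $\CC e_i\oplus\CC e_i$. The only $\nu$-stable line in such a plane is $0\oplus\CC e_i$.
Hence a $\nu$-stable fixed subspace is some $\Lambda_{IJ}$, with $\#I=\dim\nu\Lambda$. It is
Lagrangian exactly when $J$ is the image of $I$ under the involution $2k-1\leftrightarrow2k$. Then
$w(I,J)=2\sum_{i\in I}w_i$, and $h(I,J)$ is the number of even elements of $I$ minus the number of
odd ones.
\end{proof}

\begin{lem}\label{dim}
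The set $Y_s^h$ is empty if $h+s<0$, and has dimension at most $h+s$ otherwise.
\end{lem}

\begin{proof}
A nonempty closed invariant subset of $\PP$ contains a fixed point, so the first assertion follows
from Lemma~\ref{fixed}. We proceed by induction on $h$.

We claim that each $\Lambda\in Y_s^h$ has at most one nonzero coordinate of height $h$. Suppose it
has one, and let $z\in\CC^*$ act by $e_i\mapsto z^ie_i$ on both copies of $V$. When $z\to\infty$,
the image of $\Lambda$ tends to the subspace obtained by keeping only its coordinates of height $h$.
This limit is $\nu$-stable, because the new action commutes with $\nu$, and it is fixed by this
action. As in the previous proof, it is some $\Lambda_{IJ}$. This proves the claim.

Let $Z$ be an irreducible component of $Y_s^h$. By the claim, at most one coordinate of height $h$
is not identically zero on $Z$. So either $Z$ or a hyperplane section of $Z$ is contained in
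$Y_s^{h-1}$. Hence $\dim Z\leq\dim Y_s^{h-1}+1$, with the convention $\dim\emptyset=-1$.
\end{proof}

\begin{prop}\label{cycles}
For all $r$-element subsets $I,J\subset[2n]$ there is a class $\gamma_{IJ}\in A_d^\TT(\PP)$, where
$d=h(I,J)+r$, such that:
\begin{enumerate}
\item[(i)] $\gamma_{IJ}$ is a combination with nonnegative integer coefficients of classes of
$d$-dimensional invariant closed irreducible subvarieties of $Y_r$;
\item[(ii)] if $d\leq0$, then $\gamma_{IJ}=0$ unless $(I,J)=(I_K,J_K)$ for some $K$, in which case
it is a positive multiple of the class of the point $\Lambda_{I_KJ_K}$;
\item[(iii)] $(\xi-w(I,J)\hbar)\cap\gamma_{IJ}=\sum_{(I',J')\lessdot(I,J)}\gamma_{I'J'}$.
\end{enumerate}
\end{prop}

\begin{proof}
The classes are obtained by degenerating a product of two Schubert varieties, and intersecting the
limit with a smooth variety that maps to $Y_r$. Put $g=r(2n-r)$.

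\smallskip
{\it The family.} Let $\mathcal{G}$ be the variety of triples $(\epsilon,M,\Lambda)$, where
$\epsilon\in\CC$, $M\in\Gr(2n-r,V)$ and $\Lambda\in\Gr(2n,V\oplus V)$ satisfy
\[
  0\oplus M\;\subset\;\Lambda\;\subset\;E_{\epsilon,M}=\{(u,v):u-\epsilon v\in M\}.
\]
The spaces $E_{\epsilon,M}/(0\oplus M)$ form a vector bundle of rank $2n$ over
$\CC\times\Gr(2n-r,V)$, and $\mathcal{G}$ is its bundle of $r$-planes. So $\mathcal{G}$ is smooth
of dimension $2g+1$. The torus acts on it, trivially on $\epsilon$, and the map
$\pi:\mathcal{G}\to\PP$ that keeps only $\Lambda$ is equivariant. Let $\mathcal{G}_0$ be the smooth
divisor $\epsilon=0$. For $\epsilon\neq0$, we can write in a unique way
\begin{equation}\label{split}
  \Lambda=\{(\epsilon u,u):u\in U\}\oplus(0\oplus M),\qquad U\in\Gr(r,V).
\end{equation}
This identifies $\mathcal{G}\setminus\mathcal{G}_0$ with $\CC^*\times\Gr(r,V)\times\Gr(2n-r,V)$.
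It also identifies $\pi^*\mathcal{O}(1)$, equivariantly, with the tensor product of the two Plücker
line bundles.

\smallskip
{\it The smooth variety over $Y_r$.} Let $\widetilde Y\subset\mathcal{G}_0$ be the set of triples
such that $M^\perp\subset M$ and $\Lambda$ is Lagrangian. If $M^\perp\subset M$, the orthogonal of
$0\oplus M$ for $\Omega$ is $M^\perp\oplus V$, which is contained in $E_{0,M}$. So $\widetilde Y$
is the bundle of Lagrangian subspaces of $M^\perp\oplus V/M$ over the Grassmannian of isotropic
$r$-planes $M^\perp$. It is smooth and projective, of dimension
\[
  g-\tbinom r2+\tbinom{r+1}2=g+r.
\]
On $\widetilde Y$ we have $\nu\Lambda\subset0\oplus M^\perp\subset\Lambda$, hence
$\pi(\widetilde Y)\subset Y_r$. If $\dim\nu\Lambda=r$, then $\nu\Lambda=0\oplus M^\perp$ determines
$M$. Thus the restriction of $\pi$ to $\widetilde Y$ is injective over the complement of $Y_{r-1}$.

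\smallskip
{\it The Schubert varieties.} For $L\subset[2n]$, let
\[
  X_L=\{U\in\Gr(\#L,V):\dim(U\cap F_i)\geq\#(L\cap[i])\text{ for all }i\}.
\]
This variety is irreducible of dimension $\sum_{i\in L}i-\binom{\#L+1}2$. By the classical rule of
Pieri and Chevalley, the Plücker coordinate indexed by $L$ cuts out on it the divisor
$\sum X_{L'}$, where $L'$ is obtained by replacing some $i\in L$ with $i-1\in[2n]\setminus L$. Let
$\mathcal{X}_{IJ}$ be the closure in $\mathcal{G}$ of $\CC^*\times X_I\times X_{[2n]\setminus J}$.
With $h=h(I,J)$, its dimension is $g+h+1$.

For each $i$, the closed condition
\[
  \dim\big(\Lambda\cap(F_i\oplus F_i)\big)\geq\#(I\cap[i])+\#([i]\setminus J)
\]
holds on $\mathcal{X}_{IJ}$, since it does for $\epsilon\neq0$ by \eqref{split}. On the other hand,
if $p_{AB}(\Lambda)\neq0$, the coordinate projection $\Lambda\to\Lambda_{AB}$ is injective, so the
same dimension is at most $\#(A\cap[i])+\#([i]\setminus B)$. Therefore, if $p_{AB}$ is nonzero at
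some point of $\mathcal{X}_{IJ}$, we have
\begin{equation}\label{dominance}
  \#(A\cap[i])-\#(B\cap[i])\geq\#(I\cap[i])-\#(J\cap[i])\qquad\text{for all }i\in[2n].
\end{equation}
Summing over $i$ gives $h(A,B)\leq h$. So $\pi$ maps $\widetilde Y\cap\mathcal{X}_{IJ}$ into
$Y_r^h$.

\smallskip
{\it Definition of the classes, and proof of} (i). The inclusion
$\iota:\widetilde Y\to\mathcal{G}$ is a regular embedding of codimension $g+1-r$. The refined
intersection $\iota^![\mathcal{X}_{IJ}]$ thus belongs to
$A_d^\TT(\widetilde Y\cap\mathcal{X}_{IJ})$. We push it forward by $\pi$ to $A^\TT_d(Y_r^h)$, and
call $\gamma_{IJ}$ the image of the result in $A^\TT_d(\PP)$.

By Lemma~\ref{dim}, the set $Y_r^h$ is empty if $d<0$, and has dimension at most $d$ otherwise. So
$A^\TT_d(Y_r^h)$ is freely generated by the classes of its $d$-dimensional components. By the same
lemma, none of these components is contained in $Y_{r-1}^h$. Their coefficients can therefore be
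computed after removing $Y_{r-1}$ and its preimage by $\pi$. What remains of
$\widetilde Y\cap\mathcal{X}_{IJ}$ is mapped injectively into $Y_r^h$, hence has dimension at most
$d$. So the intersection is proper there, and the intersection class is the sum of its components
with positive multiplicities \cite[Proposition~7.1]{fulton}. This proves (i).

\smallskip
{\it Proof of} (ii). The case $d<0$ has just been seen. If $d=0$, the set $Y_r^{-r}$ is finite and
invariant, so by Lemma~\ref{fixed} it consists of points $\Lambda_{I_KJ_K}$ with $\#K=r$. Suppose
that such a point lies in $\pi(\mathcal{X}_{IJ})$. As $h(I_K,J_K)=h$, all the inequalities
\eqref{dominance} with $(A,B)=(I_K,J_K)$ are equalities. This means that $I\setminus J=I_K$ and
$J\setminus I=J_K$, hence $(I,J)=(I_K,J_K)$ by cardinality.

Conversely, let $(I,J)=(I_K,J_K)$. Put $U=\langle e_i:i\in I\rangle$ and
$M=\langle e_j:j\notin J\rangle$, so that $U=M^\perp\subset M$. Then \eqref{split} gives
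$\Lambda=\Lambda_{IJ}$ for every $\epsilon\neq0$, and $(0,M,\Lambda_{IJ})$ is a point of
$\widetilde Y\cap\mathcal{X}_{IJ}$. Since $\Lambda_{IJ}\notin Y_{r-1}$, its coefficient is positive
by the proof of (i).

\smallskip
{\it Proof of} (iii). On $\mathcal{G}\setminus\mathcal{G}_0$, the product of the Plücker coordinates
of $U$ and $M$ indexed by $I$ and $[2n]\setminus J$ is a section of $\pi^*\mathcal{O}(1)$ of weight
$w(I,J)$. By the rule recalled above, the class
\[
  (\pi^*\xi-w(I,J)\hbar)\cap[\mathcal{X}_{IJ}]-\sum_{(I',J')\lessdot(I,J)}[\mathcal{X}_{I'J'}]
\]
vanishes on $\mathcal{G}\setminus\mathcal{G}_0$. It is therefore equal to $\kappa_*\eta$ for some
$\eta\in A_*^\TT(\mathcal{G}_0)$, where $\kappa:\mathcal{G}_0\to\mathcal{G}$ is the inclusion. The
divisor $\mathcal{G}_0$ is defined by the invariant function $\epsilon$, so its normal bundle is
equivariantly trivial and $\kappa^*\kappa_*\eta=0$. Since $\iota$ factors through $\kappa$, we get
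$\iota^*\kappa_*\eta=0$. Pushing forward from $\widetilde Y$ to $\PP$ gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $\Phi_{IJ}=D(\gamma_{IJ})$. By (i), Lemma~\ref{fixed} and Proposition~\ref{dhpos}, we have
$\Phi_{IJ}\in(q-1)^{h(I,J)+r}\mathcal{R}$, and $\Phi_{IJ}=0$ if the exponent is negative. By (iii)
and \eqref{Dprime}, these Laurent polynomials satisfy \eqref{system}. By (ii), the value of
$\Phi_{IJ}$ at $t=0$ is positive for the pairs $(I_K,J_K)$, and zero for all the others.
Lemma~\ref{rigid} now gives $\Phi_{IJ}=\mu W_{IJ}$ with $\mu>0$, and \eqref{goal} follows.
\end{proof}

\begin{rem}
The set $Y_r$ is a finite-dimensional piece of the affine Grassmannian of the symplectic group, and
two ideas are borrowed from that subject. The proof of Lemma~\ref{dim} adapts the hyperplane
argument of Mirković and Vilonen \cite{mv}, and $\mathcal{G}$ is a Beilinson-Drinfeld degeneration,
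as used in the same article. See \cite{bkk} for Duistermaat-Heckman measures of cycles in affine
Grassmannians.
\end{rem}

\section{\texorpdfstring{The case of real $q$, Stieltjes moments and infinite divisibility}
{The case of real q, Stieltjes moments and infinite divisibility}}
\label{sec:real}

A real sequence is a {\it Stieltjes moment sequence} if it is the sequence of moments of a positive
measure on $[0,\infty)$. It is classical that this holds if and only if all the minors of its Hankel
matrix are nonnegative, see \cite{psz} and the references there.

\begin{thm}\label{real}
Let $q\in\mathbb{R}$. Then $\{a_n(q)\}_{n\geq0}$ is a Stieltjes moment sequence if and only if
$q\geq-1$. The same holds for $\{\tilde k_{2n+2}(q)\}_{n\geq0}$.
\end{thm}

\begin{proof}
The numbers $(2n+1)!=\int_0^\infty y^{2n}ye^{-y}\,\mathrm{d}y$ form a Stieltjes moment sequence, and
termwise products preserve this property. So it suffices to prove that $\{a_n(q)\}$ is such a
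sequence for $q\geq-1$, and has a negative term for $q<-1$. The case $q\geq0$ follows from
Theorem~\ref{main}.

The case $-1\leq q<0$ follows from the theorem \eqref{leeyang} of Basu and Midha. For completeness,
here is a short argument which starts, like theirs, from \eqref{pde}. Let $\mathcal{L}$ be the class
of functions $e^{cu}\prod_j(1+x_ju)$ with $c,x_j\geq0$ and $\sum x_j<\infty$. By the theorems of
Laguerre and Pólya \cite[Chapter~VIII]{levin}, it is closed under coefficientwise limits, and under
the linear map $u^n\mapsto e^{-sn(n+1)}u^n$ for $s\geq0$. It is also closed under multiplication by
$e^{su}$. Write $q=-e^{-2s}$, $F=\sum_nf_n(-u)^n$ and $\vartheta=u\frac{\partial}{\partial u}$. Then
\eqref{pde} reads $\frac{\partial F}{\partial s}=(u-\vartheta(\vartheta+1))F$. At $s=0$ we have
$F=\cosh\sqrt{2u}\in\mathcal{L}$, because $m_{2n}(-1)=1$. The Lie product formula, applied modulo
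each power of $u$, gives
\[
  F=\lim_{j\to\infty}\big(e^{su/j}e^{-s\vartheta(\vartheta+1)/j}\big)^j\cosh\sqrt{2u}
  \;\in\;\mathcal{L}.
\]
By \eqref{logf} we get $(1-q)^{2n+1}a_n(q)=2c\,\delta_{n0}+2\sum_jx_j^{n+1}$, as required.

Finally let $q<-1$, and put $M_n=|q|^{\binom{n+1}2}/(2n)!$. The term $j=n-i$ in \eqref{tr} is at
most $\binom{2n}i|q|^{-in/2}M_n$ in absolute value, so that
$f_n=q^{\binom{n+1}2}/(2n)!+o(M_n)$. The numbers $\ell_n=[x^{2n}]\log f$ satisfy
$\ell_n=f_n-\sum_{i=1}^{n-1}\frac in\ell_if_{n-i}$, and
\[
  \sum_{i=1}^{n-1}\frac{M_iM_{n-i}}{M_n}=\sum_{i=1}^{n-1}\binom{2n}{2i}|q|^{-i(n-i)}
  \leq2\sum_{1\leq i\leq n/2}\big(4n^2|q|^{-n/2}\big)^i\longrightarrow0.
\]
By induction $\ell_n=O(M_n)$, and then $\ell_n=f_n+o(M_n)$. So $\ell_n>0$ when $n$ is a large
multiple of $4$, and \eqref{logf} shows that $a_{n-1}(q)<0$ for these $n$.
\end{proof}

\begin{rem}\label{remly}
For $0\leq q<1$, the left-hand side of \eqref{leeyang} is an entire function, with logarithmic
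derivative $z\sum_na_n(q)((q-1)z^2)^n$ near $0$. By Theorem~\ref{main}, this is
$z\int(1+(1-q)z^2x)^{-1}\mathrm{d}\rho(x)$ for a positive measure $\rho$ on $[0,\infty)$, which has
compact support since the radius of convergence is positive. This expression is holomorphic outside
the imaginary axis. We thus recover, in this range, the fact that all the zeros are imaginary.
\end{rem}

For $0\leq q\leq1$, the $q$-semicircular law is infinitely divisible for the free convolution
\cite{abbl}. For the classical convolution, the relevant range is on the other side of $q=1$.

\begin{cor}
Let $q\in\mathbb{R}$. There is an infinitely divisible probability law with moments
$\{m_n(q)\}_{n\geq0}$ if and only if $q\geq1$.
\end{cor}

\begin{proof}
By Kolmogorov's form of the Lévy-Khintchine formula, the centered infinitely divisible laws of
variance $1$ are those with characteristic function
\[
  \exp\int\frac{e^{izx}-1-izx}{x^2}\,\mathrm{d}\rho(x),
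\]
where $\rho$ is a probability measure on $\mathbb{R}$. Such a law has moments of all orders exactly
when $\rho$ does, and then its cumulant of order $j+2$ is the $j$th moment of $\rho$. So the
condition $k_4(q)=q-1\geq0$ is necessary.

Conversely let $q\geq1$. Take independent random variables $X$, $Y$, $\varepsilon$, where $X\geq0$
has moments $a_n(q)$, $Y$ has density $ye^{-y}$ on $[0,\infty)$, and $\varepsilon$ is a uniform
sign. The law $\rho$ of $\varepsilon Y\sqrt{(q-1)X}$ is symmetric, and its moment of order $2n$ is
$(2n+1)!\,(q-1)^na_n(q)=k_{2n+2}(q)$.
\end{proof}

\section{Final remarks}

Two questions are left open. First, our proof expresses the coefficients of the Hankel minors
through intersection multiplicities, and does not say what they count. A formula in terms of tuples
of matchings, extending the one with Tutte polynomials in \cite{jv}, is still to be found.

Second, one can remove the factorials and consider the Hankel minors of the sequence
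$\tilde k_{2n+2}(q)$. By Theorem~\ref{real} they are nonnegative for all $q\geq-1$, and by
Corollary~\ref{logconv} those of size two have nonnegative coefficients. We have not proved the
coefficientwise statement for larger sizes. It is the analogue, for crossing graphs, of a conjecture
of Sokal \cite{sokal} on the polynomials $T_{K_n}(1,q)$ of complete graphs.

\end{document}
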